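\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The parabolic higher-order comparison theorem]{A short proof of the parabolic higher-order comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that if two solutions $u>0$ and $v$ of a parabolic equation vanish on a lateral boundary of class $H^{k+\alpha}$, then $v/u$ is $H^{k+\alpha}$ up to that boundary. We deduce this from the classical Schauder estimates by one change of variables. The new coordinates are built from solutions, and for the heat equation they are just $(x_1,\dots,x_{n-1},u)$. In them the boundary is flat and the equation has no lower-order terms, so that $v$ gains a derivative. The argument covers all $k\ge1$ at once, and variable coefficients under the original hypotheses.
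\end{abstract}

\maketitle

\section{Introduction}

In a Lipschitz domain, the quotient of two positive harmonic functions is H\"older continuous up to any part of the boundary on which both vanish. This is the comparison theorem, or boundary Harnack principle; see \cite{CFMS}, \cite{JK}, and \cite{FSY} for parabolic equations. De Silva and Savin \cite{DS} discovered that in smoother domains the quotient is as regular as the boundary.

\begin{thrm}[\cite{DS}]\label{T:DS}
Let $k\ge1$, $0<\alpha<1$, and let $\Omega\subset\R^n$ be a $C^{k,\alpha}$ domain with $0\in\partial\Omega$. If $u>0$ and $v$ are harmonic in $\Omega$ and vanish continuously on $\partial\Omega\cap B_1$, then $v/u\in C^{k,\alpha}(\overline\Omega\cap B_{1/2})$.
\end{thrm}

This is one derivative more than one gets by estimating $u$ and $v$ separately and dividing. Banerjee and Garofalo \cite{BG} established the parabolic version, for the heat equation and for operators with variable coefficients. In this note we give a short proof of their results, which are contained in Theorems \ref{T:heat} and \ref{T:var} below. Their statements need one correction: the constant must depend on an upper bound for $u$, as it does in their proof (Remark \ref{R:sup}).

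The idea is to take $y=(x_1,\dots,x_{n-1},u)$ as the space variable and to write $v(x,t)=V(y,t)$. If $u$ and $v$ are caloric, then so is every $y_i$, and the chain rule gives
\[
V_t=\sum_{i,j}\langle Dy_i,Dy_j\rangle\,V_{y_iy_j}\quad\text{in }\{y_n>0\},\qquad V=0\quad\text{on }\{y_n=0\}.
\]
Only first derivatives of $u$ appear, so the coefficients are $H^{k-1+\alpha}$. The Schauder estimate in a half-space yields $V\in H^{k+1+\alpha}$, and hence $v/u=V/y_n\in H^{k+\alpha}$.

The earlier proofs known to us all develop a Schauder-type theory for the quotient. In \cite{DS} and \cite{BG}, $v$ is approximated by $u$ times a polynomial, using compactness, a linear system for the coefficients, and an iteration over scales. Kukuljan \cite{K} obtains the same expansion by blow-up and a Liouville theorem; see also the recent work of Vita \cite{V} on nodal sets. A third approach is to prove Schauder estimates for the degenerate equation, with weight $u^2$, satisfied by $v/u$. It is due to Terracini, Tortone and Vita \cite{TTV} (see also Zhang \cite{Zh}), and in the parabolic case to Audrito, Fioravanti and Vita \cite{AFV} and Dong and Jeon \cite{DJ}. None of these steps is needed here. We use only textbook facts about uniformly parabolic equations, and the case $k=1$ of the heat equation is no different from the others.

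The devices in our proof are not new. That harmonic coordinates save a derivative is the principle of DeTurck and Kazdan \cite{DK}. Its boundary version, due to Anderson, Katsuda, Kurylev, Lassas and Taylor \cite[\S2.4]{AKKLT}, is the closest precedent for our argument. Removing a drift by using solutions as coordinates is Zvonkin's transformation \cite{Zv}, and dividing by a positive solution is Doob's. Quotients of solutions serve as coordinates in work on the Calder\'on problem, see \cite{LLS} and \cite[Lemma 3.8]{CLLT}. Finally, $(x_1,\dots,x_{n-1},u)$ is the partial hodograph map of \cite{KN}. Dong, Jeon and Vita \cite{DJV} already used it for the elliptic comparison theorem, to flatten the level sets of $u$ before turning to the degenerate equation for $v/u$. What we add, and have not found in the literature, is the observation that in such coordinates the uniformly parabolic equation for $v$ already gives the theorem.

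Section \ref{S:heat} recalls the classical tools and treats the heat equation. Section \ref{S:var} deals with variable coefficients. In Section \ref{S:obs} we recall how the smoothness of the free boundary in the obstacle problem follows.

\section{$H^{k+\alpha}$ regularity for the heat equation}\label{S:heat}

We write $X=(x,t)=(x',x_n,t)$, and $D$ for the gradient in the space variables. We set $Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0]$, $Q_r=Q_r(0,0)$ and $Q_r^+=Q_r\cap\{x_n>0\}$. An integer $k\ge1$ and $\alpha\in(0,1)$ are fixed throughout. The parabolic H\"older spaces $H^{m+\alpha}$ of \cite{Li} are normed by
\begin{align*}
\|w\|_{\alpha}&=\sup|w|+\sup\frac{|w(x,t)-w(\bar x,s)|}{(|x-\bar x|^2+|t-s|)^{\alpha/2}},\\
\|w\|_{1+\alpha}&=\sup|w|+\|Dw\|_\alpha+\sup\frac{|w(x,t)-w(x,s)|}{|t-s|^{(1+\alpha)/2}},\\
\|w\|_{m+\alpha}&=\sup|w|+\|Dw\|_{m-1+\alpha}+\|w_t\|_{m-2+\alpha},\qquad m\ge2.
\end{align*}
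By convention, $H^{-1+\alpha}=L^\infty$. Let $f=f(x',t)$ satisfy $|f|\le1/2$ and $\|f\|_{k+\alpha}\le M$. The domain and its lateral boundary are
\[
G=Q_2\cap\{d>0\},\qquad S=Q_2\cap\{d=0\},\qquad\text{where } d(x,t)=x_n-f(x',t).
\]
We consider functions $u,v\in C(G\cup S)$ such that
\begin{equation}\label{uv}
u=v=0\ \text{ on }S,\qquad u>0\ \text{ in }G,\qquad u(e_n,-3/2)=1.
\end{equation}
A positive constant is called \emph{universal} if it depends only on $n,k,\alpha,M$ and an upper bound for the finite number $\sup_{G\cap Q_{3/2}}u$. Unless stated otherwise, $C$ denotes such a constant.

\begin{thrm}\label{T:heat}
Let $u,v$ solve the heat equation in $G$ and satisfy \eqref{uv}. Then
\[
\Big\|\frac vu\Big\|_{H^{k+\alpha}(G\cap Q_1)}\le C\,\|v\|_{L^\infty(G)}.
\]
\end{thrm}

This contains Theorems 2.2 and 3.1 of \cite{BG}. For $k=1$ that paper takes $f$ to be $C^{1,\alpha}$ in space and time. The weaker assumption $f\in H^{1+\alpha}$ was shown to suffice in \cite{K}.

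\begin{rmrk}\label{R:sup}
The dependence of $C$ on the size of $u$ is not listed in \cite{BG}, where it enters through the initial dilation. It is listed in \cite{K} and \cite{AFV}, and it cannot be dropped. Indeed, let $\Gamma$ be the one-dimensional heat kernel, extended by zero to nonpositive times, and take
\[
f=0,\qquad v=x_n,\qquad u=x_n+N\big[\Gamma(x_n-3,t+\tfrac12)-\Gamma(x_n+3,t+\tfrac12)\big].
\]
Then \eqref{uv} holds for every $N>0$. At $(e_n/2,t)$ the quotient $v/u$ equals $1$ if $t=-1/2$, and tends to $0$ as $N\to\infty$ if $t>-1/2$. So its H\"older norm is unbounded in $N$.
\end{rmrk}

\subsection{Classical facts}\label{SS:facts}

The preliminaries cost no more for the operator
\[
Lw=\Tr(AD^2w)+\langle b,Dw\rangle+cw-w_t
\]
than for the heat operator, so we state them for $L$. The matrix $A$ is always symmetric, uniformly elliptic and in $H^\alpha$, and $b$, $c$ and the right-hand sides are bounded. A solution is a continuous function which lies in $W^{2,1}_{p,loc}$ for some $p>1$ and satisfies the equation a.e. By the interior $L^p$ theory it then lies in $W^{2,1}_{p,loc}$ for all $p<\infty$. For this and the next four facts see \cite[Chapters IV, V, VII]{Li} and \cite[Chapter IV]{LSU}. Their constants depend only on the dimension, exponents, radii, ellipticity, and the norms of the coefficients and of the boundary.

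\smallskip
\noindent\textbf{(S)} \emph{Schauder estimate.} Let $m\ge1$ and $r<R$. Let $E$ be $Q_R(X)$, or the part of it above the graph of an $H^{m+\alpha}$ function of $(x',t)$, and let $A,b,c,h\in H^{m-2+\alpha}(E)$. If $w$ is a bounded solution of $Lw=h$ in $E$ which vanishes continuously on the graph (if there is one), then $w\in H^{m+\alpha}(E\cap Q_r(X))$, with norm at most $C(\sup_E|w|+\|h\|_{m-2+\alpha})$.

\smallskip
\noindent\textbf{(H)} \emph{Harnack inequality.} If $w\ge0$ and $Lw=0$ in $Q_{2r}(x,t)$, then $\sup_{Q_r(x,t-2r^2)}w\le C\inf_{Q_r(x,t)}w$.

\smallskip
\noindent\textbf{(M)} \emph{Maximum principle.} Let $U\subset\{t<0\}$ be open and bounded, and let $w\in C(\overline U)\cap W^{2,1}_{n+1,loc}(U)$. If $Lw\ge0$ in $U$ and $w\le0$ on $\partial U\cap\{t<0\}$, then $w\le0$ in $\overline U$.

\smallskip
\noindent\textbf{(D)} \emph{Dirichlet problem} (used only in Section \ref{S:var}). Suppose that $E=Q_R$ and $\varphi=0$, or that $E=Q_R^+$, $\varphi$ is continuous and $b,c,h\in H^\alpha$. Then $Lw=h$ has a solution $w\in C(\overline E)$ equal to $\varphi$ on the parabolic boundary of $E$, and $\sup|w|\le C(\sup|\varphi|+\sup|h|)$.

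\smallskip
We also use the standard calculus of H\"older spaces, with the corresponding bounds. The class $H^{m+\alpha}$ is closed under products, and under division by functions bounded away from zero. For $0\le m\le k$ it is preserved by composition with a map
\begin{equation}\label{Y}
Y(x,t)=(y(x,t),t),\qquad y\in H^{k+\alpha}.
\end{equation}
For $m=0,1$ this follows from $|y(x,t)-y(\bar x,s)|\le C(|x-\bar x|+|t-s|^{(1+\alpha)/2})$, and for larger $m$ from the chain rule and induction. In particular, for $0\le m\le k$, functions in $H^{m+\alpha}$ extend locally across $S$: flatten $S$ by $(x',d,t)$ and use a higher-order reflection. The inverse function theorem takes the following form.

\begin{lemma}\label{L:inv}
Let $y:Q_r\to\R^n$ satisfy $y(0,0)=0$, $\|y\|_{k+\alpha}\le K$ and $\det Dy(0,0)\ge1/K$. Then the map \eqref{Y} has a local inverse $Z:\overline{Q_\sigma}\to Q_r$, $Z(y,t)=(z(y,t),t)$, with
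\[
\|z\|_{k+\alpha}\le C,\qquad Q_\rho\subset Z(Q_{\sigma/2}).
\]
Here $\sigma,\rho,C>0$ depend only on $n,k,\alpha,r,K$.
\end{lemma}

\begin{proof}
After a linear change of $y$ and a reduction of $r$, we have $|Dy-I|\le1/2$. Then each $y(\cdot,t)$ is injective, and the image of $B_{r/2}$ contains $B_{r/4}(y(0,t))$. Hence $z$ is defined on $\overline{Q_\sigma}$ for small $\sigma$, the inclusion holds for small $\rho$, and
$|z(y,t)-z(\bar y,s)|\le 2|y-\bar y|+C|t-s|^{(1+\alpha)/2}$.
Now $Dz=(Dy)^{-1}\circ Z$ gives $z\in H^{1+\alpha}$. Together with $z_t=-((Dy)^{-1}y_t)\circ Z$, the same formula improves $z\in H^{m-1+\alpha}$ to $z\in H^{m+\alpha}$ for $2\le m\le k$.
\end{proof}

The last tool is the Hopf lemma. It too is classical (see \cite{N}), and we include the usual barrier argument to have it in quantitative form. From now on we assume that in $G$
\begin{equation}\label{coef}
A\ge M^{-1}I,\qquad \|A\|_{k-1+\alpha}+\|b\|_{k-2+\alpha}+\|c\|_{k-2+\alpha}\le M .
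\end{equation}
If $Lu=0$, then (S) with $m=k$ gives
\begin{equation}\label{ureg}
\|u\|_{H^{k+\alpha}(G\cap Q_{4/3})}\le C.
\end{equation}

\begin{lemma}\label{L:hopf}
Let $Lu=0$ in $G$, with $u$ as in \eqref{uv}. For each $\eta>0$ we have $u\ge1/C_\eta$ in $Q_{6/5}\cap\{d\ge\eta\}$, where $C_\eta$ depends only on $\eta$ and universal constants. Moreover, $D_nu\ge1/C$ on $S\cap Q_{9/8}$.
\end{lemma}

\begin{proof}
Given $(x,t)\in Q_{6/5}$ with $d\ge\eta$, join $(e_n,-3/2)$ to $(x',1,t-\tau)$, and this point to $(x,t)$, by segments. For small $\tau=\tau(\eta)$, time increases along this path and $d\ge\min(\eta,1)/2$ on it. Applying (H) along the path proves the first claim.

Next, translate a point of $S\cap Q_{9/8}$ to the origin. Put $\ell=x_n-\langle Df(0,0),x'\rangle$ and $R=(|x|^2-t)^{1/2}$ for $t\le0$, so that $|d-\ell|\le M_1R^{1+\alpha}$ with $M_1$ universal. On $\{\ell\ge0\}$ define
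\[
\psi=\ell+K\ell^{1+\alpha}-4M_1R^{1+\alpha}.
\]
Since $\ell\le CR$, at points of $G$ where $\ell>0$ and $R$ is small we have
\[
|L\ell|+|L(R^{1+\alpha})|\le C\ell^{\alpha-1},\qquad L(\ell^{1+\alpha})\ge\alpha M^{-1}\ell^{\alpha-1}.
\]
Fix a universal $K$ for which $L\psi\ge0$ at these points. Then fix a small universal $r$ such that $K\ell^\alpha\le1$ for $R\le r$, and let $U=\{\ell>0,\ \psi>0,\ R<r,\ t<0\}$. On $\overline U$ we have $2\ell\ge4M_1R^{1+\alpha}$, hence $d\ge M_1R^{1+\alpha}$; in particular $U\subset G$. On $\partial U\cap\{t<0\}$ either $\psi=0$, or $R=r$ and $u\ge1/C$ by the first claim. Thus $\psi\le Cu$ in $\overline U$, by (M). Since $\psi(se_n,0)=s+O(s^{1+\alpha})$ as $s\to0^+$, we get $D_nu(0,0)\ge1/C$.
\end{proof}

\subsection{Localization}\label{SS:loc}

Let $Lu=0$ and $Lv=g$ in $G$, assume \eqref{uv}, and put $\mathcal N=\|v\|_{L^\infty(G)}+\|g\|_{H^{k-1+\alpha}(G)}$. To bound $v/u$ in $H^{k+\alpha}(G\cap Q_1)$ by $C\mathcal N$, it suffices to find a universal $\rho\le1/8$ such that
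\begin{equation}\label{local}
\|v/u\|_{H^{k+\alpha}(G\cap Q_\rho(X_0))}\le C\mathcal N\qquad\text{for all }X_0\in S\cap Q_{9/8}.
\end{equation}
Indeed, let $X\in G\cap Q_1$. If $d(X)\le\rho/2$, then $Q_{\rho/2}(X)$ lies in one of the cylinders in \eqref{local}. Otherwise $d\ge\rho/4$ on a cylinder of universal size centered at $X$, and there we use (S) for $u$ and $v$ and the bound $u\ge1/C$. In both cases the desired bound holds on $G\cap Q_{\rho'}(X)$ with $\rho'$ universal. Two nearby points lie in the cylinder centered at the later one, so the bound holds on $G\cap Q_1$.

We now fix $X_0$, translate it to the origin, and extend $u$ across $S$. By \eqref{ureg} and Lemma \ref{L:hopf}, there is a universal $r$ such that
\begin{equation}\label{setup}
\|u\|_{H^{k+\alpha}(Q_r)}\le C,\qquad D_nu\ge1/C\ \text{ and }\ \operatorname{sgn}u=\operatorname{sgn}d\ \text{ in }Q_r.
\end{equation}

\subsection{Caloric coordinates}

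\begin{proof}[Proof of Theorem \ref{T:heat}]
Let $y=(x',u)$, so that $\det Dy=D_nu$. By \eqref{setup}, Lemma \ref{L:inv} applies with universal constants, and $Z$ maps $Q_\sigma^+$ into $G$ and $\{y_n=0\}$ into $S$. The function $V=v\circ Z$ is therefore smooth inside $Q_\sigma^+$ and vanishes continuously on $\{y_n=0\}$. Differentiating $v=V\circ Y$ gives
\[
0=\Delta v-v_t=\sum_{i,j}\langle Dy_i,Dy_j\rangle D_{ij}V-V_t+\sum_i(\Delta y_i-\partial_ty_i)D_iV,
\]
where the derivatives of $V$ are evaluated at $Y$. The last sum vanishes, because every $y_i$ is caloric. Hence
\[
\Tr(\tilde AD^2V)-V_t=0\ \text{ in }Q_\sigma^+,\qquad\tilde A=(Dy\,Dy^T)\circ Z.
\]
We have $\|\tilde A\|_{k-1+\alpha}\le C$, and $\tilde A$ is uniformly elliptic since $|Dz|\le C$. As the boundary is flat, we may apply (S) with $m=k+1$:
\begin{equation}\label{gain}
\|V\|_{H^{k+1+\alpha}(Q^+_{\sigma/2})}\le C\mathcal N.
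\end{equation}
Consequently, the function
\begin{equation}\label{div}
\frac{V(y,t)}{y_n}=\int_0^1D_nV(y',sy_n,t)\,ds
\end{equation}
has norm at most $C\mathcal N$ in $H^{k+\alpha}(Q^+_{\sigma/2})$. Its composition with $Y$ is $v/u$, and \eqref{local} follows.
\end{proof}

\section{Variable coefficients}\label{S:var}

The next result contains Theorems 4.1 and 4.5 of \cite{BG}. Recall that for $k=1$ the hypothesis \eqref{coef} asks only that $b$ and $c$ be bounded.

\begin{thrm}\label{T:var}
Let $L$ satisfy \eqref{coef}, and let $g\in H^{k-1+\alpha}(G)$. If $Lu=0$ and $Lv=g$ in $G$ and \eqref{uv} holds, then
\[
\Big\|\frac vu\Big\|_{H^{k+\alpha}(G\cap Q_1)}\le C\big(\|v\|_{L^\infty(G)}+\|g\|_{H^{k-1+\alpha}(G)}\big).
\]
\end{thrm}

The coefficients $b$ and $c$ are one derivative short of what (S) requires for $m=k+1$. We remove them by replacing $1,x_1,\dots,x_{n-1}$ with solutions. In the setting of \eqref{setup}, extend $A,b,c,g$ across $S$, using zero for $b$ and $c$ when $k=1$. After reducing $r$ and enlarging $M$, \eqref{coef} holds in all of $Q_r$.

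\begin{lemma}\label{L:jets}
For a smaller universal $r$ there are solutions $\phi_0,\dots,\phi_{n-1}$ of $L\phi=0$ in $Q_r$, with $\|\phi_j\|_{k+\alpha}\le C$, whose values and spatial gradients at the origin are those of $1,x_1,\dots,x_{n-1}$ respectively.
\end{lemma}

\begin{proof}
For $0<s\le r/2$, let $L_s$ be the operator in $Q_2$ with coefficients $A$, $sb$, $s^2c$ evaluated at $(sx,s^2t)$. If $\ell$ is one of $1,x_1,\dots,x_n$, then $\|L_s\ell\|_{k-2+\alpha}\le Cs$. Use (D) to solve $L_s\psi=-L_s\ell$ in $Q_2$ with zero boundary data. By (D) and (S), $\|\psi\|_{H^{k+\alpha}(Q_1)}\le Cs$, with $C$ independent of $s$. The values and gradients at the origin of the $n+1$ solutions $\ell+\psi$ thus form a matrix within $Cs$ of the identity. Fix $s$ so that this distance is at most $1/2$. Undoing the dilation and taking linear combinations, we obtain the $\phi_j$ in $Q_s$.
\end{proof}

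\begin{proof}[Proof of Theorem \ref{T:var}]
Reduce $r$ so that $\phi_0\ge1/2$ in $Q_r$, and set
\[
y=\Big(\frac{\phi_1}{\phi_0},\dots,\frac{\phi_{n-1}}{\phi_0},\frac{u}{\phi_0}\Big).
\]
Then $\|y\|_{k+\alpha}\le C$, $y(0,0)=0$ and $\det Dy(0,0)=D_nu(0,0)$. So Lemma \ref{L:inv} applies, and again $Z$ maps $Q_\sigma^+$ into $G$ and $\{y_n=0\}$ into $S$. Since $L\phi_0=0$, the operator
\[
L_0w:=\phi_0^{-1}L(\phi_0w)=\Tr(AD^2w)+\langle b+2\phi_0^{-1}AD\phi_0,Dw\rangle-w_t
\]
has no zero-order term. Moreover, $L_0y_i=0$ in $G\cap Q_r$ for every $i$. For $W\in C^{2,1}(Q_\sigma^+)$ the chain rule therefore gives
\begin{equation}\label{key}
L_0(W\circ Y)=(\tilde LW)\circ Y+\sum_i(D_iW\circ Y)\,L_0y_i=(\tilde LW)\circ Y
\end{equation}
in $Z(Q_\sigma^+)$, where
\[
\tilde LW=\Tr(\tilde AD^2W)-W_t,\qquad\tilde A=(Dy\,A\,Dy^T)\circ Z.
\]
When $k=1$, we have $y\in W^{2,1}_{p,loc}(G\cap Q_r)$ for all $p<\infty$, with $Dy$ continuous. Mollifying $y$ then shows that $W\circ Y\in W^{2,1}_{p,loc}$ and that \eqref{key} holds a.e.

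As before, $\tilde A$ is uniformly elliptic and $\|\tilde A\|_{k-1+\alpha}\le C$. Also, $\tilde g=(g/\phi_0)\circ Z$ satisfies $\|\tilde g\|_{k-1+\alpha}\le C\mathcal N$. We claim that $V=(v/\phi_0)\circ Z$ solves
\begin{equation}\label{Veq}
\tilde LV=\tilde g\quad\text{in }Q_\sigma^+.
\end{equation}
For $k\ge2$ we have $V\in C^{2,1}$, and this is \eqref{key} with $W=V$. For $k=1$, use (D) to solve $\tilde LW=\tilde g$ in $Q_\sigma^+$ with $W=V$ on the parabolic boundary. Then $W\in C^{2,1}(Q_\sigma^+)$ by (S). By \eqref{key}, the function $w=v-\phi_0\,(W\circ Y)$ solves $Lw=0$ in $U=Z(Q_\sigma^+)\cap\{t<0\}$, and it vanishes on $\partial U\cap\{t<0\}$. Hence $w=0$ by (M). So $V=W$, which proves \eqref{Veq}.

Since $|V|\le2\mathcal N$ and $V$ vanishes continuously on $\{y_n=0\}$, (S) with $m=k+1$ gives \eqref{gain}. Once more $v/u=(V/y_n)\circ Y$, so \eqref{local} follows from \eqref{div}.
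\end{proof}

\begin{rmrk}
As in \cite{K} and \cite{AFV}, one may allow $Lu=h\in H^{k-1+\alpha}$, provided that $u\ge\kappa d$ for some $\kappa>0$ is assumed in place of Lemma \ref{L:hopf}. Then $\tilde L$ acquires the term $((h/\phi_0)\circ Z)D_n$. Its coefficient is in $H^{k-1+\alpha}$, so the proof goes through, with $C$ depending also on $\kappa$ and $\|h\|_{k-1+\alpha}$.
\end{rmrk}

\section{Application to the parabolic obstacle problem}\label{S:obs}

We end with the application that motivated \cite{BG}. The hypotheses below describe the obstacle problem of \cite{CPS} near a regular free boundary point. The conclusion goes back to \cite{KN}, and the bootstrap is that of \cite{DS} and \cite{BG}. One aim of those two papers was to avoid the hodograph map. With our proof it reappears, but it is applied only to linear equations.

\begin{cor}
Let $f\in H^{1+\alpha}$. Suppose that $\Delta w-w_t=1$ and $D_nw>0$ in $G$, and that $w$, $Dw$, $w_t$ vanish continuously on $S$. Then $S\cap\{t<0\}$ is $C^\infty$.
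\end{cor}

\begin{proof}
Suppose that $S\cap\{t<0\}$ is locally $H^{k+\alpha}$. The derivatives of $w$ are caloric. Applied after a translation, a shear and a dilation, Theorem \ref{T:var} shows that
\[
q=-(D_1w,\dots,D_{n-1}w,w_t)/D_nw
\]
is locally $H^{k+\alpha}$ up to $S\cap\{t<0\}$. For small $\varepsilon>0$ the level set $\{w=\varepsilon\}$ is locally a graph $x_n=f_\varepsilon(x',t)$, and the space-time gradient of $f_\varepsilon$ is $q(x',f_\varepsilon,t)$. Letting $\varepsilon\to0$ gives $(Df,f_t)=q(x',f,t)\in H^{k+\alpha}$. Hence $f$ is locally $H^{k+1+\alpha}$, and we conclude by induction on $k$.
\end{proof}

\end{document}
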